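\documentclass[aps,prd,amsmath,amssymb,amsfonts,nofootinbib,preprint]{revtex4-1}

\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The Cosmological Memory Effect in Nonlinear General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tolish and Wald found that, for point-particle sources in linearized gravity, the memory effect in a spatially flat FLRW universe is $(1+z)$ times the Minkowski value at the same luminosity distance $d_L$. We prove that this law governs exact solutions of the nonlinear Einstein equation with a cosmological constant and a perfect fluid, on backgrounds that need have no symmetry. We consider a burst from a source whose mass and duration are of order $\ep$ in units of the background scale, so that the curvature of the wave grows like $1/\ep$. The form of the solution is assumed only near the source and ahead of the wavefront. We show that the solution then exists up to any detector that is reached before a caustic, and that the strain there is $\ep(1+z)/d_L$ times the emitted waveform, with an error $O(\ep^2)$. In particular, neither the fluid nor the self-interaction of the wave generates further memory along the way at leading order. Every waveform is realized by exact solutions. For dust with $\Lambda=0$, we also construct solutions that contain the strong-field source itself.
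\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A burst of gravitational radiation generally leaves freely falling test particles displaced relative to one another. This \textit{memory effect} was found in linearized gravity by Zel'dovich and Polnarev \cite{ZP}. Christodoulou \cite{Christodoulou} showed that, in the full theory, the energy carried by the waves contributes at the same order. The two contributions are now called \textit{ordinary} and \textit{null} memory \cite{BG}. In an asymptotically flat spacetime, both are contained in the net change of the Bondi shear at null infinity.

The first cosmological treatments include \cite{BGYau,KR,Chu}. Tolish and Wald \cite{TW} treated all spatially flat Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) spacetimes, using linear perturbation theory and point particles that interact at a single event. They found the memory to be $(1+z)$ times the Minkowski memory at the same luminosity distance, where $z$ is the redshift. They suggested that the same should hold for any source that is small compared with the Hubble scale, such as a black hole merger, but left open both the formulation and the proof of a nonlinear statement.

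The closest subsequent work is that of Bieri, Garfinkle and Yunes \cite{BGY}. They applied a formal short-wavelength expansion to an inhomogeneous universe with dust and a cosmological constant, and recovered the factor $(1+z)$ for null memory together with a lensing correction. Within linear propagation theory, there are also studies of the tail that builds up long after the burst \cite{JKS,BGJK} and of strongly lensed images \cite{Zhang}. On the other hand, Chakraborty \textit{et al.} \cite{ICM1,ICM2} have argued that a wave generates secondary radiation as it crosses the universe. They obtain an ``integrated'' memory that is a finite fraction of the peak strain, depends on the expansion history, and is present even when no memory is emitted.

None of these analyses controls an exact solution, and the nonlinear terms cannot be dismissed as small. Let $\ep$ be the mass of the source in units of the background scale. At a distance of order one, the wave has amplitude of order $\ep$ and varies over a time of order $\ep$. Its curvature is therefore of order $1/\ep$. The quadratic terms in Einstein's equation are of order one, as large as the cosmological density and as the linear terms that determine the amplitude. (They are absent in \cite{BGY} because the amplitude there is taken to be of order $\ep^2$.) Choquet-Bruhat \cite{CB69} showed formally that vacuum waves of this strength nevertheless obey a linear transport equation. Exact vacuum solutions in this regime are provided by Luk and Rodnianski \cite{LR} and Touati \cite{Touati}; see \cite{HL} for a review. With a fluid, the rigorous results for such strong waves that we know of assume symmetry, e.g., \cite{LL}.

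In this paper we prove the nonlinear memory law without symmetry. As in \cite{BGY}, we characterize a source by the waveform that it produces in its own wave zone. Our main result, stated precisely in section~\ref{sec:sources}, is the following:

\textit{Consider any smooth solution of Einstein's equation with a cosmological constant and either dust or a barotropic fluid with sound speed less than that of light. Let a source of size $\ep$ emit a burst with waveform $C_{AB}$ toward a detector, along a null geodesic free of conjugate points. Then, for small $\ep$, the exact nonlinear solution exists all the way to the detector. Test particles there, initially at relative rest with separation $D^B$, are displaced after proper time $\tau=O(\ep)$ by}
\begin{equation}
\Delta D_A(\tau)=\frac{\ep\,(1+z)}{2\,d_L}\;C_{AB}\!\left(\frac{\tau}{(1+z)\ep}\right)D^B+O(\ep^2)\,|D| \, ,
\label{main}
\end{equation}
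\textit{where $z$ and $d_L$ are the redshift and luminosity distance along that geodesic.}

Thus the law of \cite{TW} holds in the full theory, for ordinary and null memory alike. Spatial curvature, anisotropy and lensing enter only through $z$ and $d_L$. The leading term agrees with the formal result of \cite{BGY} where the latter applies. What is new is that it holds for exact solutions, at the physical amplitude, with a controlled error. In particular, the integrated memory of \cite{ICM1,ICM2} does not occur in these solutions. The order of the error is optimal, since the background tidal field alone produces a displacement of order $\tau^2$.

The result has limits. It concerns a fixed, though arbitrarily large, number of dynamical times of the source, so it says nothing about tails on the Hubble time scale. It does not cover images that have passed through a caustic, and the radiation is taken to begin at a definite time. Finally, on a general background, the behavior of the field in the wave zone of the source is a hypothesis. We show that exact solutions satisfy this hypothesis with any prescribed waveform, but we derive it from a given strong-field source only for dust with $\Lambda=0$, with the source placed in a small void.

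Section~\ref{sec:sources} defines the bursts that we consider. Section~\ref{sec:propagation} shows that they propagate over cosmological distances. We use the scheme, standard in nonlinear geometric optics \cite{Gues,AR}, of building an approximate solution to all orders and then correcting it. Section~\ref{sec:memory} derives \eqref{main} and treats the source in a void. The Appendix proves the estimate that makes the correction possible despite the large curvature.

We set $G=c=1$. Indices $a,b,\dots$ are abstract, $\mu,\nu,\dots$ label spacetime coordinates, $i,j,\dots$ are spatial, and $A,B=1,2$ label the directions transverse to the ray.

\section{Burst Sources}
\label{sec:sources}

The matter is a perfect fluid, $T_{ab}=(\rho+p)U_aU_b+pg_{ab}$, with a smooth equation of state $p=p(\rho)$. We assume either that $\rho+p>0$ and $0<c_s^2\equiv dp/d\rho<1$, or that the fluid is dust, with $p=0$ and $\rho\geq0$. Let $W$ denote the four fluid variables, namely $\rho$ and three numbers specifying $U^a$. We write the field equations as
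\begin{align}
\cE_{ab}&\equiv R_{ab}-\Lambda g_{ab}-8\pi\left(T_{ab}-\tfrac12 g_{ab}T^c{}_c\right)=0 \, ,\label{einstein}\\
\cF&\equiv A^\mu(g,W)\,\partial_\mu W+B(g,W)\,\partial g=0 \, .\label{euler}
\end{align}
Here \eqref{euler} stands for
\begin{equation}
U^a\nabla_a\rho+(\rho+p)\nabla_aU^a=0\, ,\qquad U^b\nabla_bU^a+\frac{c_s^2}{\rho+p}\,\Pi^{ab}\nabla_b\rho=0 \, ,
\end{equation}
where $\Pi^{ab}=g^{ab}+U^aU^b$ and the last term is absent for dust.

We will need three standard facts about these equations \cite{CBbook}. First, $\nabla^aT_{ab}$ is a linear combination of the components of $\cF$. Second, the matrix $A^\mu\xi_\mu$ is singular only if $U^a\xi_a=0$ or $(U^a\xi_a)^2=c_s^2\Pi^{ab}\xi_a\xi_b$, so it is invertible for all timelike and null $\xi_a\neq0$. When $\rho+p>0$, the same holds for the Jacobian of $W\mapsto T^{ab}\xi_b$, which differs from $A^\mu\xi_\mu$ by an invertible factor. Third, for $c_s>0$, the system becomes symmetric hyperbolic when multiplied by a matrix depending on $(g,W)$.

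Let $(\bar g_{ab},\bar W)$ be any smooth solution, which we call the background. Let $\gamma$ be a null geodesic, without self-intersections, from an event $q$ on the worldline of the source to an event $o$ on the worldline of the detector. We assume that no point of $\gamma$, including $o$, is conjugate to $q$. The future light cones of the source worldline then foliate a neighborhood of $\gamma\setminus\{q\}$. We label them by the proper time $u$ at their vertices, with $u=0$ at $q$. The vector $k^a=-\bar g^{ab}\partial_bu$ is tangent to their affinely parametrized generators. Choose a time function $t$ with spacelike level sets, and coordinates $x^A$ that are constant along the generators and vanish on $\gamma$. In the coordinates $(t,y^i)$, with $y^i=(u,x^A)$, the background metric is
\begin{equation}
\bar g=-2\nu\,dt\,du+\bar g_{ij}\,dy^idy^j \, ,\qquad k=\nu^{-1}\partial_t \, ,
\label{background}
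\end{equation}
where $\nu>0$ and $\bar g_{ij}$ is positive definite. We complete $k^a$ to a null frame $(k^a,l^a,e_A^a)$ that is parallel along the generators, with $k^al_a=-1$ and $e^a_A$ orthonormal. Indices $A,B$ on a perturbation denote components in this frame.

The area distance $r$ is defined by letting $r^2d\Omega$ be the cross section of a bundle of rays leaving the source in solid angle $d\Omega$. It satisfies
\begin{equation}
k^a\bar\nabla_a r=\tfrac12\, r\,\bar\nabla_ak^a \, .
\label{area}
\end{equation}
If the detector has $4$-velocity $V^a$ at $o$, the redshift, luminosity distance and angular diameter distance are given by \cite{Etherington}
\begin{equation}
\frac{1}{1+z}=-k_aV^a\, ,\qquad d_L=(1+z)\,r\, ,\qquad d_A=\frac{r}{1+z}\, .
\label{distances}
\end{equation}

We work in a region $t_0\leq t\leq t_2$, $|x|\leq x_0$, with $|u|$ small, that excludes $q$ and contains $o$ in its interior. There we use only \eqref{background} and \eqref{area}, and not the existence of a regular vertex. We also allow the background to depend smoothly on $\ep\geq0$, so that it can include the Coulomb field that the source had before it began to radiate.

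The radiation occupies a thin \textit{layer} behind the wavefront $u=0$, given by
\begin{equation}
0\leq s\leq s_0\, ,\qquad s\equiv u/\ep \, ,
\end{equation}
where $s_0$ is any fixed number. For a field $F$ in the layer, $F=O(\ep^n)$ will mean that the components of $\ep^{-n}F$, and each of their derivatives with respect to $(t,s,x^A)$, remain bounded as $\ep\to0$. We write $O(\ep^\infty)$ if this holds for all $n$. A prime denotes $\partial_s=\ep\,\partial_u$. Thus each $u$-derivative costs a factor of $1/\ep$, while the other derivatives cost nothing.

By a \textit{burst} we mean a family of smooth, exact solutions of \eqref{einstein} and \eqref{euler} of the form\footnote{Vacuum is included as dust with $\rho=0$. In that case $U^a$ is an auxiliary field, obtained by launching timelike geodesics from $u=0$. The Christoffel symbols of \eqref{burst} are $O(1)$, so the geodesic equation with $s$ as parameter has a right side that is $O(\ep)$. It follows that $U^a-\bar U^a=O(\ep)$ on a slightly smaller region.\label{vacuum}}
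\begin{equation}
g_{ab}=\bar g_{ab}+\ep\,h_{ab}\, ,\quad W=\bar W+\ep\,w\, ,\qquad h_{ab},\,w=O(1)\, ,\qquad h_{ab}=w=0\ \text{ for } u\leq0 \, .
\label{burst}
\end{equation}
This expresses only the scaling of a source whose size, mass and duration shrink together, as in \cite{GrallaWald}. We impose no further gauge condition and assume no expansion in powers of $\ep$. We do not require $h_{ab}$ to oscillate or to return to zero.

Our results can now be stated precisely. Fix $s_1<s_0$ and $x_1<x_0$, and fix a time $t_1>t_0$ earlier than $o$. The interval $[t_0,t_1]$ may be taken as close to $q$ as we like.

\begin{itemize}
\item[(i)] \textit{Suppose that a family of solutions equals the background for $u\leq0$ and is a burst for $t_0\leq t\leq t_1$. Then, for all sufficiently small $\ep$, it extends as a burst to $t\leq t_2$, $s\leq s_1$, $|x|\leq x_1$. The extension lies in the domain of dependence of the region where the solution was given.}

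\item[(ii)] \textit{For any burst, $r\,h_{AB}$ is trace-free and constant along each generator, up to $O(\ep)$. If the waveform $C_{AB}(s)$ is defined as the trace-free part of $r\,h_{AB}$ at $t=t_1$, $x=0$, then a detector at $o$ obeys \eqref{main} while it is in the layer.}

\item[(iii)] \textit{Suppose that $\bar\rho+\bar p>0$ at $t=t_1$. Then, for any smooth, symmetric, trace-free $C_{AB}(s,x)$ that vanishes for $s\leq0$, there is a burst on $t_1\leq t\leq t_2$, $s\leq s_1$, $|x|\leq x_1$ with $r\,h_{AB}=C_{AB}+O(\ep)$.}
\end{itemize}

By (ii), the waveform can be measured by a detector near the source, and up to $O(\ep)$ it does not depend on where it is read off. We regard sources in two different spacetimes as the same if they have the same waveform. For an asymptotically flat source, $C_{AB}$ is the Bondi shear, as we verify in section~\ref{sec:memory}.

\section{Nonlinear Propagation in Cosmological Spacetimes}
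\label{sec:propagation}

In this section we prove (i) and (iii). We begin by finding how the Ricci tensor responds to a perturbation in the layer. For a symmetric tensor $X_{ab}$, define
\begin{equation}
P_b[X]=k^aX_{ab}-\tfrac12k_b\,\bar g^{cd}X_{cd} \, .
\end{equation}
In the null frame, the four components of $P_b[X]$ are $X_{kk}$, $X_{kA}$ and $\frac12\delta^{AB}X_{AB}$. Hence $P$ has an algebraic right inverse. Furthermore, $P[X]=0$ if and only if
\begin{equation}
X_{ab}=X_{AB}\,e^A_ae^B_b+k_{(a}v_{b)}\, ,\qquad\delta^{AB}X_{AB}=0\, ,
\label{kernel}
\end{equation}
for some $v_b$. We also define the transport operator
\begin{equation}
\cT X_{ab}=k^c\bar\nabla_cX_{ab}+\tfrac12(\bar\nabla_ck^c)X_{ab}=r^{-1}k^c\bar\nabla_c(rX_{ab}) \, ,
\label{transportop}
\end{equation}
where the second form follows from \eqref{area}.

Let $g=\bar g+\ep h$, and let $h_{ab}$ and $X_{ab}$ be $O(1)$. We claim that, for $m\geq1$,
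\begin{equation}
R_{ab}[g+\ep^mX]-R_{ab}[g]=\ep^{m-2}\,k_{(a}P_{b)}[X]''+O(\ep^{m-1}) \, .
\label{ricci1}
\end{equation}
If, in addition, $P[h]$ and $P[X]$ are $O(\ep)$, then we claim that
\begin{equation}
R_{ab}[g+\ep^mX]-R_{ab}[g]=\ep^{m-1}\left(\cT X'_{ab}+k_{(a}v_{b)}\right)+O(\ep^{m})
\label{ricci2}
\end{equation}
for some $v_b=O(1)$.

Consider first the terms that are linear in $H_{ab}=\ep^mX_{ab}$ and independent of $h_{ab}$. Apart from terms with no derivatives of $H_{ab}$, which are $O(\ep^m)$, these are
\begin{equation}
-\tfrac12\bar\nabla^c\bar\nabla_cH_{ab}+\bar\nabla_{(a}G_{b)}\, ,\qquad G_b=\bar\nabla^aH_{ab}-\tfrac12\bar\nabla_bH^c{}_c \, .
\end{equation}
Since $\bar g^{u\mu}=-k^\mu$ and $\bar g^{uu}=0$, the first term is $\ep^{m-1}\cT X'_{ab}+O(\ep^m)$. For the second, we have $G_b=-\ep^{m-1}P_b[X]'+O(\ep^m)$. Also, $\bar\nabla_{(a}G_{b)}$ equals $-\ep^{-1}k_{(a}G'_{b)}$ plus terms of the same order as $G_b$. This gives the linear part of \eqref{ricci1}. When $P[X]=O(\ep)$, we have $G_b=O(\ep^m)$, which gives the linear part of \eqref{ricci2}.

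Each nonlinear term contains at most two derivatives, one factor of $\ep^mX$, and at least one further factor of order $\ep$. It is therefore $O(\ep^{m-1})$, which proves \eqref{ricci1}. The only such terms that are not $O(\ep^m)$ are the quadratic terms with two $u$-derivatives acting on the perturbations. At each point, these have the same algebraic form as they would if $\bar g_{\mu\nu}$ were constant and the perturbations depended on $u$ alone.

Under the hypothesis of \eqref{ricci2}, the $tt$ and $tA$ coordinate components of both perturbations are $O(\ep)$, so they may be dropped from these quadratic terms. We are thus led to metrics of the form
\begin{equation}
-2\nu(u)\,dt\,du+g_{uu}(u)\,du^2+2g_{uA}(u)\,du\,dx^A+g_{AB}(u)\,dx^Adx^B \, .
\end{equation}
Shifting $x^A$ and $t$ by functions of $u$ removes $g_{uA}$ and $g_{uu}$, and reparametrizing $u$ sets $\nu=1$. The result is a plane wave in Rosen form, whose Ricci tensor is exactly proportional to $k_ak_b$. The perturbations in question form a linear space. Hence the quadratic part of the Ricci tensor on this space, and the associated bilinear form, are also proportional to $k_ak_b$. These terms can be absorbed into $v_b$, which proves \eqref{ricci2}. This is the cancellation found in \cite{CB69}.

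Now consider any burst. Its matter terms differ from those of the background by $O(\ep)$, so $R_{ab}[g]-R_{ab}[\bar g]=O(\ep)$. Equation \eqref{ricci1}, applied about $\bar g$ with $m=1$, gives $P[h]''=O(\ep)$. Since $h_{ab}$ vanishes for $s\leq0$, we obtain
\begin{equation}
P_b[h]=O(\ep) \, .
\label{polarization}
\end{equation}

We next construct an approximate solution up to $t=t_2$. In case (i), we use \eqref{polarization} to write the given perturbation as $h=h_1+\ep h_2$, where $P[h_1]=0$ and $h_1,h_2=O(1)$. We extend $w$ and the frame components of $h_1$ and $h_2$ to $t>t_1$ by applying, in the variable $t$, a linear extension operator that is bounded in every $C^k$ norm \cite{Seeley}. This preserves both $P[h_1]=0$ and the vanishing for $u\leq0$. In case (iii), we take $h_{ab}=r^{-1}C_{AB}\,e_a^Ae_b^B$ and $w=0$.

In either case, \eqref{ricci2} shows that we have fields of the form \eqref{burst} that obey \eqref{polarization} and satisfy
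\begin{equation}
\cE_{ab}=O(\ep^n)\, ,\qquad\cF=O(\ep^n)
\label{residual}
\end{equation}
with $n=0$. The residuals $\cE_{ab}$ and $\cF$ vanish for $u\leq0$. In case (i), they also vanish for $t\leq t_1$. We now show that $n$ can always be increased by one while keeping all of these properties.

The contracted Bianchi identity for $g_{ab}$ gives
\begin{equation}
\nabla^a\left(\cE_{ab}-\tfrac12g_{ab}\,\cE^c{}_c\right)=-8\pi\nabla^aT_{ab}=O(\ep^n) \, .
\end{equation}
The left side is $-\ep^{-1}P_b[\cE]'+O(\ep^n)$. Integrating from $s=0$, we find $P[\cE]=O(\ep^{n+1})$. By \eqref{kernel},
\begin{equation}
\cE_{ab}=\ep^n\left(S_{AB}\,e^A_ae^B_b+k_{(a}v_{b)}\right)+O(\ep^{n+1}) \, ,
\end{equation}
where $S_{AB}$ is the trace-free part of $\ep^{-n}\cE_{AB}$. We remove the leading residuals in three steps.

First, we solve the ordinary differential equation $k^\mu\partial_\mu(r\sigma_{AB})=-rS_{AB}$ along the generators, with $\sigma_{AB}=0$ at $t=t_1$. We add $\ep^{n+1}\alpha_{AB}\,e^A_ae^B_b$ to the metric, where $\alpha_{AB}=\int_0^s\sigma_{AB}\,ds$. By \eqref{transportop} and \eqref{ricci2}, the new residual is $\ep^nk_{(a}\tilde v_{b)}+O(\ep^{n+1})$, where $\tilde v_b=O(1)$ can be read off algebraically from that residual.

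Second, we use the right inverse of $P$ to find $\beta_{ab}$ with $P_b[\beta]''=-\tilde v_b$, integrating twice from $s=0$. We add $\ep^{n+2}\beta_{ab}$ to the metric. By \eqref{ricci1}, we now have $\cE_{ab}=O(\ep^{n+1})$. Since $\cF$ contains only first derivatives of the metric, it is still $O(\ep^n)$.

Third, we solve $\bar A^u\,\omega'=-\ep^{-n}\cF$ with $\omega=0$ at $s=0$, and add $\ep^{n+1}\omega$ to $W$. The matrix $\bar A^u$ is invertible because $\partial_au$ is null; this is where $c_s<1$ is used. The correction changes $\cF$ by $\ep^n\bar A^u\omega'+O(\ep^{n+1})$ and changes $\cE_{ab}$ by $O(\ep^{n+1})$. Hence \eqref{residual} now holds with $n+1$ in place of $n$.

All three corrections are $O(\ep^{n+1})$ and preserve \eqref{polarization}. They vanish for $u\leq0$, and in case (i) they vanish for $t\leq t_1$, because their sources do.

To sum the corrections, choose $\ep_n$ decreasing to zero such that, for $\ep<\ep_n$, the $n$th correction has $C^n$ norm in $(t,s,x^A)$ at most $2^{-n}\ep^n$. Include the $n$th correction only when $\ep<\ep_n$. For every $n$, the resulting fields $(\hat g,\hat W)$ differ from the $n$th iterate by $O(\ep^{n+1})$. Their residuals $\hat\cE_{ab}$ and $\hat\cF$ are therefore $O(\ep^\infty)$.

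It remains to correct $(\hat g,\hat W)$ to an exact solution. Let $\zeta(s,x)$ be a cutoff function that equals $1$ on a neighborhood of $\{s\leq s_1,\,|x|\leq x_1\}$ and is supported in $\{s<s_0,\,|x|<x_0\}$. Outside the support of $\zeta$, we cut off $\hat g-\bar g$ and $\hat W-\bar W$ so that they vanish outside the layer. We also continue the background to $[t_1,t_2]\times\mathbf{R}^3$ by any smooth fields that retain the form \eqref{background} and are constant at large distances. This continuation need not solve the field equations. Define
\begin{equation}
Z^a=g^{cd}\left(\Gamma^a{}_{cd}[g]-\Gamma^a{}_{cd}[\hat g]\right) \, ,
\end{equation}
and consider the hyperbolic system
\begin{equation}
\cE_{ab}-\nabla_{(a}Z_{b)}=(1-\zeta)\,\hat\cE_{ab}\, ,\qquad\cF=(1-\zeta)\,\hat\cF
\label{reduced}
\end{equation}
for $g=\hat g+f$ and $W=\hat W+\phi$. The fields $f=\phi=0$ fail to solve it only by $\zeta\hat\cE_{ab}$ and $\zeta\hat\cF$, which are $O(\ep^\infty)$.

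At $t=t_1$ we take $f=\partial_tf=0$. In case (i) we also take $\phi=0$. The Einstein constraint equations then hold where $\zeta=1$, since there $(\hat g,\hat W)$ is the given exact solution. In case (iii), the constraints prescribe $T^{ab}\partial_bt$, and $\hat W$ satisfies them up to $O(\ep^\infty)$. The map $W\mapsto T^{ab}\partial_bt$ is locally invertible, so they can be solved exactly by an algebraic change of $W$ that is $O(\ep^\infty)$ and vanishes for $u\leq0$. We take the initial value of $\phi$ to be $\zeta$ times this change.

We prove in the Appendix that, for small $\ep$, \textit{the solution of \eqref{reduced} with these data exists for $t_1\leq t\leq t_2$, and $f$ and $\phi$ are $O(\ep^\infty)$ and vanish for $u\leq0$.} In case (i), $f$ and $\phi$ join smoothly to zero at $t=t_1$, since their sources vanish there to all orders.

Finally, we show that this is a solution of Einstein's equation in the region of interest. By \eqref{polarization}, $g_{tt}$ and $g_{tA}$ are $O(\ep^2)$, while $g_{tu}=-\nu+O(\ep)$ and $g_{ij}$ is uniformly positive definite. Every causal curve therefore satisfies
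\begin{equation}
\frac{du}{dt}\geq c_1\left|\frac{dx}{dt}\right|^2-c_2\,\ep^2 \, ,
\label{causal}
\end{equation}
with positive constants independent of $\ep$. Follow such a curve into the past from a point with $s\leq s_1$ and $|x|\leq x_1$, until it reaches $u=0$ or $t=t_1$. Integration of \eqref{causal} gives $s\leq s_1+O(\ep)$ along the curve, and $\int|dx/dt|^2dt=O(\ep)$. By the Schwarz inequality, $x^A$ changes by at most $O(\ep^{1/2})$. Thus the curve stays where $\zeta=1$. This also proves the last assertion of (i).

Where $\zeta=1$, we have $\nabla^aT_{ab}=0$ and $\cE_{ab}=\nabla_{(a}Z_{b)}$, so the Bianchi identity yields
\begin{equation}
\nabla^a\nabla_aZ_b+R_{ba}Z^a=0 \, .
\end{equation}
The same equation holds for $u\leq0$, where $Z^a=0$. At $t=t_1$ we have $Z^a=0$, and the constraints then imply $\partial_tZ^a=0$ in the usual way \cite{CBbook}. Hence $Z^a$ vanishes for $s\leq s_1$, $|x|\leq x_1$, and $(g,W)$ is a burst there. In case (iii), each $\alpha_{AB}$ vanishes at $t_1$, so $rh_{AB}=C_{AB}+O(\ep)$ at that time. Equation \eqref{transport} below extends this to all times. This establishes (i) and (iii).

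\section{The Radiation Field and the Memory Effect}
\label{sec:memory}

We now prove (ii). For any burst, \eqref{polarization} shows that $h_{AB}$ is trace-free up to $O(\ep)$. It also allows us to apply \eqref{ricci2} about $\bar g$, with $X=h$ and $m=1$. The left side of that equation is $O(\ep)$, and $k_{(a}v_{b)}$ has no $AB$ components. Thus $k^\mu\partial_\mu(rh_{AB})'=O(\ep)$. Integrating in $t$ and then from $s=0$, we obtain
\begin{equation}
h_{AB}=\frac{C_{AB}(s)}{r}+O(\ep)
\label{transport}
\end{equation}
at $x=0$, and similarly along the other generators.

Let the detector follow a geodesic of the exact metric that crosses the wavefront at $o$, with $4$-velocity $V^a$ and at proper time $\tau=0$. We add constant multiples of $k^a$ to the $e^a_A$ to make them orthogonal to $V^a$ at $o$. By \eqref{polarization}, this changes $h_{AB}$ only by $O(\ep)$. The Christoffel symbols are bounded, so during a proper time of order $\ep$ the coordinates $t,x^A$ of the detector and the components of its parallel-transported frame change by $O(\ep)$. By \eqref{distances}, we then have
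\begin{equation}
s=\hat\tau+O(\ep)\, ,\qquad\hat\tau\equiv\frac{\tau}{(1+z)\,\ep}
\end{equation}
along its worldline.

The exact Riemann tensor is
\begin{equation}
R_{abcd}=\frac{1}{2\ep}\left(k_bk_ch''_{ad}+k_ak_dh''_{bc}-k_ak_ch''_{bd}-k_bk_dh''_{ac}\right)+O(1) \, .
\end{equation}
A term $k_{(a}v_{b)}$ in $h_{ab}$ cancels from the expression in parentheses, so only $h_{AB}$ contributes at order $1/\ep$. In the frame of the detector, the geodesic deviation equation becomes
\begin{equation}
\frac{d^2D_i}{d\hat\tau^2}=\frac{\ep}{2r}\,C''_{ij}(\hat\tau)\,D^j+O(\ep^2)\,|D| \, ,
\label{deviation}
\end{equation}
where $C_{ij}$ equals $C_{AB}$ in the transverse directions and vanishes otherwise.

For particles initially at relative rest, \eqref{deviation} shows that $D^j$ changes by a fraction $O(\ep)$. We may therefore replace $D^j$ on the right side by its initial value. Both $C_{AB}$ and $C'_{AB}$ vanish at $s=0$, so two integrations give
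\begin{equation}
\Delta D_A=\frac{\ep}{2r}\,C_{AB}(\hat\tau)\,D^B+O(\ep^2)\,|D| \, ,
\label{displacement}
\end{equation}
and the displacement along the ray is $O(\ep^2)|D|$. Since $r=d_L/(1+z)$, this is \eqref{main}, and (ii) is proved.

Equation \eqref{displacement} also supplies the nonlinear definition of memory called for in \cite{TW}. If $C_{AB}$ settles to a constant within the layer, the memory is the displacement that remains at order $\ep$. If $C_{AB}$ converges only as $s\to\infty$, and \eqref{burst} holds for every $s_0$, we take the limit of $\Delta D_A/\ep$ first as $\ep\to0$ and then as $\hat\tau\to\infty$. The definition refers only to geodesics of the exact spacetime, and it requires neither null infinity nor the subtraction of a background.

We conclude that \textit{in the nonlinear theory, on any of the backgrounds considered here, the memory is $(1+z)$ times the memory produced by the same source at the same luminosity distance in Minkowski spacetime.} Three consequences are worth recording:
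\begin{itemize}
\item \textit{At equal area distance the two memories are equal. At equal angular diameter distance, the cosmological memory is $(1+z)^{-1}$ times the Minkowski memory.}

\item \textit{In a flat, open or closed FLRW universe, the memory is given by \eqref{displacement} with $r=a_o\chi$, $a_o\sinh\chi$ or $a_o\sin\chi$, respectively. Here $a_o$ is the scale factor at detection and $\chi$ is the comoving distance, with $\chi<\pi$ in the closed case.}

\item \textit{A burst that leaves its source without memory arrives with a residual displacement smaller than its peak displacement by a factor $O(\ep)$, whatever the expansion history.}
\end{itemize}

The quadratic terms in Einstein's equation do affect the final \textit{velocities} of the particles, as is familiar for plane waves \cite{GP}. Consider a small cloud of test particles initially at relative rest. By \eqref{deviation}, its velocity gradient is $C'_{ij}/[2(1+z)r]+O(\ep)$. Integrating the Raychaudhuri equation, we find that its expansion is
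\begin{equation}
\theta=-\frac{8\pi(1+z)}{d_L^2}\frac{dE}{d\Omega}-\tau\,\bar R_{ab}V^aV^b+O(\ep^2)\, ,\qquad\frac{dE}{d\Omega}=\frac{\ep}{32\pi}\int_0^{\hat\tau}C'_{AB}C'^{AB}\,ds \, ,
\end{equation}
where $dE/d\Omega$ is the energy emitted per unit solid angle. This nonlinear contraction rate is of order $\ep$, so over the duration of the burst it changes separations only by $O(\ep^2)$.

So far, the source has entered only through its waveform. We finish by constructing cosmological solutions that contain the source itself. Let $\tilde g$ be an asymptotically flat spacetime with $\Lambda=0$ that is vacuum at large radius, where it has the Bondi-Sachs form \cite{Sachs}
\begin{equation}
\tilde g=-Fe^{2b}ds^2-2e^{2b}\,ds\,d\tilde r+\tilde r^2q_{AB}\,(dx^A-N^Ads)(dx^B-N^Bds) \, .
\end{equation}
We assume that, for $s\leq s_0$,
\begin{equation}
F=1+O(\tilde r^{-1})\, ,\quad b,\,N^A=O(\tilde r^{-2})\, ,\quad q_{AB}=q^{0}_{AB}+\frac{C_{AB}(s,x)}{\tilde r}+O(\tilde r^{-2}) \, .
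\label{bondi}
\end{equation}
Here $q^0_{AB}$ is the unit sphere metric, and the remainders obey the same bounds after any number of applications of $\partial_s$, $\partial_A$ and $\tilde r\partial_{\tilde r}$. We also assume that, for $s\leq0$ and large $\tilde r$, this is the Schwarzschild metric of mass $M$ in outgoing coordinates. The interior is arbitrary. Nontrivial vacuum spacetimes of this kind are known to exist \cite{CD,Corvino}.

The rescaled metric $\ep^2\tilde g$ describes the same source with mass $\ep M$. Set $u=\ep s$ and $r=\ep\tilde r$. On any fixed interval of $r>0$, \eqref{bondi} shows that $F-1$, $b$, $N^A/\ep$ and $q_{AB}-q^0_{AB}$ are all $O(\ep)$. Thus $\ep^2\tilde g$ is a burst on a Schwarzschild background, with $U^a$ supplied as in footnote~\ref{vacuum}. Its waveform is the Bondi shear $C_{AB}$.

Now take any dust spacetime with $\Lambda=0$ that is FLRW near the source, with density $\rho_0>0$ and expansion rate $H_0$ at cosmic time $t=0$. We make room for the source by a smooth version of the Einstein-Straus construction \cite{ES}. Inside a small comoving sphere of initial radius $\chi_*$, we substitute the Lema\^\i tre-Tolman solution \cite{Tolman}
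\begin{equation}
\bar g=-dt^2+\frac{(\partial_\chi r)^2\,d\chi^2}{1+H_0^2\chi^2-2\mu/\chi}+r^2d\Omega^2\, ,\qquad\partial_t^2r=-\frac{\mu}{r^2}\, ,\qquad4\pi\bar\rho=\frac{\partial_\chi\mu}{r^2\,\partial_\chi r} \, ,
\end{equation}
with $r=\chi$ and $\partial_tr=H_0\chi$ at $t=0$. We choose the mass function to be
\begin{equation}
\mu(\chi)=\tfrac{4\pi}{3}\rho_0\chi_*^3\,\mu_0(\chi/\chi_*)+\ep M\,\mu_1(\chi/\chi_*) \, .
\end{equation}
Here $\mu_0(y)$ is smooth and nondecreasing, vanishes for $y\leq1/2$, and equals $y^3$ for $y\geq1$. The function $\mu_1$ falls smoothly from $1$ to $0$ within a closed subinterval of $(1/2,1)$ on which $d\mu_0/dy>0$.

For $\chi\geq\chi_*$ this is the original spacetime, and for $\chi\leq\chi_*/2$ it is a portion of the Schwarzschild spacetime of mass $\ep M$. For $\chi\geq\chi_*/8$ it depends smoothly on $\ep$ and has $\bar\rho\geq0$ when $\ep$ is small. The linear equation obeyed by $\partial_\chi r$ has coefficients $\mu/r^3$ and $\partial_\chi\mu/r^2$, which are of order $\rho_0$ independently of $\chi_*$. So if $\chi_*$ is small, no shells cross during the time, of order $\chi_*$, that light takes to leave the void.

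Let $u$ be the spherically symmetric optical function that agrees with Schwarzschild retarded time in the void and vanishes at $t=0$, $\chi=\chi_*/4$. We identify the vacuum region ahead of $u=0$ with the corresponding region of $\ep^2\tilde g$, and we use $\ep^2\tilde g$ as the solution further inside. The hypothesis of (i) then holds, with $[t_0,t_1]$ a short interval about $t=0$. By spherical symmetry, the areal radius $r$ satisfies \eqref{area}. Outside the void, the surfaces of constant $u$ are light cones of the central worldline of the original spacetime, and $r$ is the area distance in that spacetime.

Statements (i) and (ii) now show that \textit{any such asymptotically flat source can be placed in a small void of this dust universe, giving an exact solution of the nonlinear equations in which every detector reached before a caustic obeys \eqref{displacement}, with $C_{AB}$ the Bondi shear of the source.} For these sources, the prescription suggested in \cite{TW}---compute the memory in an asymptotically flat spacetime, then replace $1/r$ by $(1+z)/d_L$---holds with no matching assumption.

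\appendix
\section{Energy Estimates in a Thin Layer}

Here we prove the statement about \eqref{reduced} used in section~\ref{sec:propagation}. The equations for $f$ and $\phi$ have coefficients of size $1/\ep$, which could allow growth like $e^{t/\ep}$. These coefficients are confined to a layer of width $O(\ep)$, on one side of which the solution vanishes, and we will see that this compensates exactly. The width of a layer is exploited in a related way in the short pulse method \cite{ShortPulse}.

For fixed $\ep$, the reduced Einstein-fluid system has a unique smooth local solution with finite propagation speed. The solution continues as long as the Sobolev norms used below remain bounded and the fields stay in a compact subset of their allowed range. See \cite{CBbook} and, for dust, \cite{FB,HS}; the smooth inhomogeneous terms in \eqref{reduced} do not affect this. The data and sources for $(f,\phi)$ vanish for $u\leq0$, and $u=0$ is null, so $f=\phi=0$ for $u\leq0$. We therefore need only an a priori estimate that is uniform in $\ep$.

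Let $L$ denote the layer $0\leq u\leq\ep s_0$ in a slice of constant $t$. Let $\|\cdot\|_m$ be the ordinary $H^m(\mathbf{R}^3)$ norm in the coordinates $(u,x^A)$, and let $H^m_+$ be the subspace of functions that vanish for $u\leq0$. We write $\lesssim$ for inequalities whose constants are independent of $\ep$. Integration from $u=0$ gives the Poincar\'e inequality
\begin{equation}
\|F\|_{L^2(L)}\leq(\ep s_0)^j\,\|\partial_u^jF\|_0\, ,\qquad F\in H^j_+ \, .
\label{poincare}
\end{equation}

Call a smooth function $\Phi(t,u,x;Y)$, defined for small $Y$, \textit{admissible} if each of its partial derivatives that involves $j$ $u$-derivatives is $\lesssim\ep^{-j}$ in $L$ and $\lesssim1$ outside $L$. Any smooth function of $\hat g$, $\partial\hat g$, $\hat W$, $\partial\hat W$ and $Y$ is admissible. Furthermore, $\partial^2\hat g-\partial^2\bar g$ is $\ep^{-1}$ times an admissible function supported in $L$.

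Let $m\geq2$ and $n\geq1$, and let $Y,F_1,\dots,F_n\in H^m_+$, with $\|Y\|_m$ small. For admissible $\Phi$ and spatial multi-indices with $|I_0|+\dots+|I_n|\leq m$, we have
\begin{equation}
\left\|\partial^{I_0}[\Phi(Y)]\;\partial^{I_1}F_1\cdots\partial^{I_n}F_n\right\|_0\lesssim\|F_1\|_m\cdots\|F_n\|_m \, .
\label{product}
\end{equation}
To see this, expand by the chain rule. Each term is a partial derivative of $\Phi$, with $j$ explicit $u$-derivatives, times a product $Q$ of derivatives of $Y$ and the $F_i$ of total order at most $m-j$. By the usual Sobolev product inequality, $Q\in H^j_+$, with norm bounded by the right side of \eqref{product}. Outside $L$ the coefficient of $Q$ is bounded. Inside $L$, the factor $\ep^{-j}$ is cancelled by \eqref{poincare}.

Suppose now that $\Phi$ and $\Psi$ are admissible and vanish when their last argument does, and that $\Psi$ is supported in $L$. Factoring out one power of the argument, we obtain from \eqref{product} and \eqref{poincare}
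\begin{equation}
\|\Phi(Y)\|_m\lesssim\|Y\|_m\, ,\qquad\ep^{-1}\|\Psi(f)\|_m\lesssim\|\Psi(f)\|_{m+1}\lesssim\|f\|_{m+1} \, .
\label{moser}
\end{equation}
Next, let $c$ be a smooth function of the undifferentiated fields, whose perturbations are included in $Y$. Then $\partial c=\Phi_0(Y)+\Phi_1(Y)\partial Y$ with admissible $\Phi_0$ and $\Phi_1$. For $m\geq3$ and $|I|\leq m$, equation \eqref{product} with $m-1$ in place of $m$ gives
\begin{equation}
\left\|[\partial^I,c]\,F\right\|_0\lesssim\|F\|_{m-1}\, ,\qquad F\in H_+^{m-1} \, .
\label{commutator}
\end{equation}

Consider first $c_s>0$. Let $Y=(f,\partial_\mu f,\phi)$ and fix $m\geq4$. The reduced operator $R_{ab}-\nabla_{(a}Z_{b)}$ consists of $-\frac12g^{cd}\hat\nabla_c\hat\nabla_df_{ab}$, terms quadratic in $\hat\nabla f$, and terms linear in the curvature of $\hat g$ with algebraic coefficients \cite{CBbook}. After we subtract its value at $f=0$, the second derivatives of $\hat g$ multiply only undifferentiated factors of $f$. Thus \eqref{reduced} takes the form
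\begin{align}
g^{\mu\nu}\partial_\mu\partial_\nu f&=\Phi(Y)+\ep^{-1}\Psi(f)+\cR \, ,\label{wave}\\
\mathcal{A}^\mu(g,W)\,\partial_\mu\phi&=\Phi(Y)+\cR \, .\label{fluid}
\end{align}
Here $\Phi$ and $\Psi$ denote functions of the type in \eqref{moser}, the matrices $\mathcal A^\mu$ are symmetric, and $\mathcal A^t$ is positive definite. The symbol $\cR$ denotes admissible multiples of $\zeta\hat\cE$ and $\zeta\hat\cF$. So long as $\|Y\|_m$ is small, we have $\|\cR\|_m\lesssim\ep^N$ for every $N$.

Let $\cD=(U^\mu/U^t)\partial_\mu$. For $\psi$ a component of $\partial^If$, define the energy current
\begin{equation}
J^\mu[\psi]=(\cD\psi)\,g^{\mu\nu}\partial_\nu\psi-\frac{U^\mu}{2U^t}\,g^{\lambda\nu}\partial_\lambda\psi\,\partial_\nu\psi \, .
\end{equation}
Since $U^a$ is timelike and the slices are spacelike, $-J^t$ is comparable to $|\partial\psi|^2$. The first derivatives of $g_{\mu\nu}$ and $U^\mu$ are bounded uniformly in $\ep$, so
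\begin{equation}
\left|\partial_\mu J^\mu-(\cD\psi)\,g^{\mu\nu}\partial_\mu\partial_\nu\psi\right|\lesssim|\partial\psi|^2 \, .
\label{current}
\end{equation}
The energy
\begin{equation}
E=\|f\|_0^2+\sum_{|I|\leq m}\int\left(-J^t[\partial^If]+\partial^I\phi\cdot\mathcal A^t\,\partial^I\phi\right)d^3y
\end{equation}
is comparable to $\|Y\|_m^2$.

Apply $\partial^I$ to \eqref{wave} and \eqref{fluid}. The right sides are controlled by \eqref{moser} and the commutators by \eqref{commutator}. The latter involve $\partial_t^2f$ and $\partial_t\phi$ only in $H^{m-1}_+$, where they are bounded using the equations themselves. With \eqref{current} and the boundedness of $\partial_\mu\mathcal A^\mu$, we obtain
\begin{equation}
\frac{dE}{dt}\lesssim E+\ep^{2N} \, .
\label{gronwall}
\end{equation}

For dust, the density is one derivative less regular than the velocity. As in \cite{FB,HS}, we use the fact that differentiating it along the flow costs nothing further. Write $\phi=(\delta\rho,\delta U)$ and redefine $Y=(f,\partial_\mu f,\delta U)$. In $E$, replace the fluid term by $\|\delta U\|_m^2+K\|\delta\rho\|_{m-1}^2$, with $K$ a large constant. The fluid equations become
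\begin{equation}
\cD\,\delta U=\Phi(Y)+\cR\, ,\qquad\cD\,\delta\rho=\Phi(Y,\partial_i\delta U,\delta\rho)+\cR \, ,
\label{dust}
\end{equation}
where the first has been used to eliminate $\partial_t\delta U$ from the second. We estimate these as before, in $H^m_+$ and $H^{m-1}_+$ respectively.

Equation \eqref{wave} now has an additional source $\Sigma=c(g,U)\,\delta\rho$. By \eqref{product}, \eqref{commutator} and \eqref{dust},
\begin{equation}
\|\partial^{I'}\Sigma\|_0+\|\cD\,\partial^{I'}\Sigma\|_0\lesssim E^{1/2}+\ep^N\, ,\qquad|I'|\leq m-1 \, .
\label{sigma}
\end{equation}
The only terms in $dE/dt$ that are not yet controlled come from $\Sigma$ when $|I|=m$. Write $\partial^I=\partial_i\partial^{I'}$ and $\psi=\partial^If$. Integrating by parts first in $y^i$ and then along the flow, we find
\begin{equation}
-\int(\cD\psi)\,\partial_i\partial^{I'}\Sigma\;d^3y=\frac{d}{dt}\int\partial_i\psi\;\partial^{I'}\Sigma\;d^3y-\int\partial_i\psi\;\cD\,\partial^{I'}\Sigma\;d^3y+\dots \, ,
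\end{equation}
where the omitted terms are integrals of $\partial\psi\,\partial^{I'}\Sigma$ times bounded derivatives of $U^\mu/U^t$. By \eqref{sigma}, everything on the right except the total derivative is $\lesssim E+\ep^{2N}$. We remove the total derivative by subtracting the integrals $\int\partial_i\psi\,\partial^{I'}\Sigma\,d^3y$ from $E$. These are $\lesssim\|\partial f\|_m\|\delta\rho\|_{m-1}$, so for large $K$ the modified energy is comparable to $E$. It satisfies \eqref{gronwall}.

In both cases $E(t_1)\lesssim\ep^{2N}$, so Gronwall's inequality gives $E(t)\lesssim\ep^{2N}$ for as long as $E$ remains below a fixed small constant and $t\leq t_2$. For small $\ep$ that constant is never reached, and the solution exists up to $t_2$. Since $m$ and $N$ are arbitrary, Sobolev embedding shows that $f$, $\phi$ and all of their spatial derivatives are smaller than any power of $\ep$. The field equations then give the same bound for their time derivatives. Hence $f$ and $\phi$ are $O(\ep^\infty)$, as claimed.

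\end{document}
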